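# An elementary proof of the Pavic–Shinder theorem on isolated quotient singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pavic and Shinder computed the K-theory of the singularity category, in degrees at most 1, for varieties with isolated quotient singularities in characteristic zero. In particular they showed that $K_0(X)\to G_0(X)$ is injective with finite cokernel. Their proof rests on cdh descent and Hodge theory. We give a short proof of the whole theorem from the basic exact sequences of K-theory, a character sum, Hensel's lemma and a $3\times3$ block matrix. The proof works in every characteristic and improves the bound on the exponent of the cokernel.

## 1. Introduction

Let $k$ be an algebraically closed field. Call a finite subgroup $\Gamma\subset \mathrm{GL}_n(k)$ *fixed-point-free* if no $g\neq1$ has eigenvalue $1$, that is, if $\Gamma$ acts freely away from the origin. Its order is then invertible in $k$, because an element of order $\operatorname{char}k$ would be unipotent.

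Let $Y$ be a quasi-projective variety or an affine noetherian scheme, and let $D^{sg}(Y)=D^b(Y)/\mathrm{Perf}(Y)$, with its usual dg enhancement. Write $\mathbb K^{sg}_j(Y)$, $j\in\mathbb Z$, for its nonconnective K-groups. By [Sch], these are the homotopy groups of the cofibre of the map of spectra $K(Y)\to G(Y)$. So there is an exact sequence

$$\cdots\to K_j(Y)\to G_j(Y)\to \mathbb K^{sg}_j(Y)\to K_{j-1}(Y)\to G_{j-1}(Y)\to\cdots, \tag{1}$$

in which $G_j(Y)=0$ for $j<0$. The group $\mathbb K_0^{sg}(Y)$ is the Grothendieck group of the idempotent completion of $D^{sg}(Y)$. The Grothendieck group of $D^{sg}(Y)$ itself is the subgroup $K_0^{sg}(Y)=\operatorname{coker}(K_0(Y)\to G_0(Y))$.

**Theorem A.** *Let $X$ be a quasi-projective variety of dimension $n\ge1$ over $k$, smooth outside closed points $x_1,\dots,x_m$. Suppose that $\widehat{\mathcal O}_{X,x_i}\cong k[[t_1,\dots,t_n]]^{\Gamma_i}$, where $\Gamma_i\subset\mathrm{GL}_n(k)$ is fixed-point-free. Put $L=\operatorname{lcm}(|\Gamma_1|,\dots,|\Gamma_m|)$. Then:*

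1. *The groups $K_0^{sg}(X)\subset\mathbb K_0^{sg}(X)$ are finite and killed by $L^{n-1}$.*
2. *$\mathbb K_1^{sg}(X)=0$.*
3. *$\mathbb K_{-j}^{sg}(X)=0$ for all $j\geq1$.*
4. *If $n=2$, then $\mathbb K_0^{sg}(X)\cong\prod_i\operatorname{Hom}(\Gamma_i,k^\times)$.*

*Hence, by the exact sequence (1), the map $K_0(X)\to G_0(X)$ is injective. Its cokernel and $K_{-1}(X)$ are finite and killed by $L^{n-1}$, and $K_{-j}(X)=0$ for $j\ge2$.*

### Previous work

In characteristic zero, Theorem A is the main theorem of Pavic and Shinder [PS, Theorems 0.1 and 2.23, Corollary 2.24]. Earlier, Levine [L] had shown that the pullback from $K_0(X)$ to $K_0$ of a resolution has torsion kernel, and is injective for $n\le3$. Tabuada [T] had treated cyclic Gorenstein quotients with finite coefficients. More recently, Burke, Popa and Shen [BPS] studied the negative K-groups of complex quotient singularities, isolated or not, by cdh methods. I know of no proof of the full theorem other than the one in [PS].

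That proof reduces to the affine variety $\mathbb A^n/\Gamma$. Its deepest step is [PS, Proposition 2.1], which says that $K_0(\mathbb A^n/\Gamma)=\mathbb Z$ and that the negative K-groups vanish. This step uses:

- the formula of [CHWW] for the K-theory of graded rings in terms of cdh cohomology of differential forms;
- resolution of singularities;
- Du Bois's theorem on finite quotients.

Finiteness and the exponent are then obtained from singular Riemann–Roch, Chow groups and the topological filtration.

### What is new

The main contribution is a proof that uses none of these tools. We work with the complete local ring $R$ instead of $\mathbb A^n/\Gamma$. Then $K_0(R)=\mathbb Z$ is trivial, and the work moves to two other places.

- **The group $G_1(R)$.** The possible excess of $G_1(R)$ over $R^\times$ is killed by a power of $|\Gamma|$, by a transfer argument. It is also $|\Gamma|$-divisible, by Hensel's lemma. So it is zero (§5).
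- **Negative K-groups.** A matrix identity embeds $K_{-j}(R)$ in $K_{-j}$ of a subring of the skew group ring. One Mayer–Vietoris sequence shows that the latter group is zero (§6).

There are two by-products. The hypothesis $\operatorname{char}k=0$ disappears, and for $n\ge2$ the bound $L^{n-1}$ improves to $L\prod_{p\mid L}p^{\lfloor (n-2)/(p-1)\rfloor}$ (§7).

Several ingredients are classical. The description of $G_0(R)$ by representations goes back to [GV] and [AR]. Sequences like (3) below were used to study $G_1$ by Holm, Navkal and Flores [H, N, F]. The sum (4) is the eta invariant of a spherical space form; see Gilkey [G]. For the use of an idempotent in a noncommutative resolution to study singularity categories, see [BK]. We prove what we need and use no result of these papers or of [PS].

### Standard facts used

Modules are finitely generated left modules. A ring is *regular* if it is noetherian and every module has finite projective dimension. Besides the sequence (1), we use the following general facts about K-theory.

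**(Q)** Quillen [Q, §§3–5].

- *Additivity:* a finite exact sequence of exact functors induces maps on K-groups whose alternating sum is zero.
- *Resolution:* $K_*=G_*$ for regular rings and regular separated noetherian schemes.
- *Localization:* a Serre subcategory $\mathcal B$ of an abelian category $\mathcal A$ gives a fibre sequence $K(\mathcal B)\to K(\mathcal A)\to K(\mathcal A/\mathcal B)$, and $K_0(\mathcal A)\to K_0(\mathcal A/\mathcal B)$ is onto.

**(B)** Bass [Ba, Ch. XII]; see also [W, §III.4].

- For $j\geq1$, the group $K_{-j}(\Lambda)$ is a natural direct summand of $K_0(\Lambda[z_1^{\pm1},\dots,z_j^{\pm1}])$. It vanishes if $\Lambda$ is regular.
- For $i\le0$, dividing by a nilpotent ideal does not change $K_i$.
- If a subring $B\subset A$ contains a two-sided ideal $I$ of $A$, then for $i\le0$ there is an exact Mayer–Vietoris sequence
$$K_i(A)\oplus K_i(B/I)\to K_i(A/I)\to K_{i-1}(B)\to K_{i-1}(A)\oplus K_{i-1}(B/I).$$

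**(TT)** Thomason–Trobaugh [TT, Theorems 7.1 and 7.4]. Let $f:Y'\to Y$ be a flat map of noetherian schemes that is an isomorphism over a closed subscheme $Z$. Then $f^*$ identifies the fibre of $K(Y)\to K(Y\setminus Z)$ with the fibre of $K(Y')\to K(Y'\setminus f^{-1}Z)$.

## 2. Reduction to a local statement

**Theorem B.** *Let $n\geq2$, let $\Gamma\subset\mathrm{GL}_n(k)$ be fixed-point-free of order $N>1$, and put $R=k[[t_1,\dots,t_n]]^\Gamma$.*

*(a) The group $G_0(R)/\mathbb Z[R]$ is finite and killed by $N^{n-1}$. If $n=2$, it is isomorphic to $\operatorname{Hom}(\Gamma,k^\times)$.*

*(b) The map $K_1(R)\to G_1(R)$ is surjective.*

*(c) $K_{-j}(R)=0$ for all $j\geq1$.*

*Proof of Theorem A from Theorem B.* If $n=1$ or $\Gamma_i=1$, then $x_i$ is a smooth point and we discard it. Put $R_i=\widehat{\mathcal O}_{X,x_i}$ and $X'=\coprod_i\operatorname{Spec}R_i$. Let $U=X\setminus\{x_1,\dots,x_m\}$, and let $U'$ be its preimage in $X'$. Both $U$ and $U'$ are regular, the latter because $X$ is excellent.

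By (TT), $K$ takes the square formed by $U',U,X',X$ to a homotopy cartesian square. By localization, so does $G$, because $\mathcal O_{X,x_i}$ and $R_i$ have the same modules of finite length. Hence so does the cofibre of $K\to G$. This cofibre vanishes on $U$ and $U'$, so

$$\mathbb K_j^{sg}(X)\cong\bigoplus_i\mathbb K_j^{sg}(R_i)\qquad\text{for all }j.$$

(This is the K-theoretic form of Orlov's completion theorem [O].)

For $R=R_i$, the map $K_0(R)=\mathbb Z\to G_0(R)$ is injective, as one sees by taking ranks. The sequence (1) and parts (b), (c) of Theorem B therefore give

$$\mathbb K_1^{sg}(R)=0,\qquad \mathbb K_0^{sg}(R)=G_0(R)/\mathbb Z[R],\qquad \mathbb K_{-j}^{sg}(R)=0\quad(j\geq1).$$

Now apply part (a). ∎

## 3. The skew group ring

From now on we are in the setting of Theorem B. Let $S=k[[t_1,\dots,t_n]]$, with maximal ideal $\mathfrak n$, and let $V\subset S$ be the space of linear forms. For $g\ne1$, the operator $1-g$ is invertible on $V$. The ring $R=S^\Gamma$ is a complete noetherian normal local domain with residue field $k$, and $S$ is finite over $R$.

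Let $\mathrm{Rep}$ be the representation ring of $\Gamma$ over $k$. Let $J\subset\mathrm{Rep}$ be the ideal of virtual representations of dimension $0$, and let $E\subset\mathrm{Rep}$ be the subgroup spanned by the nontrivial irreducible representations. The groups $J$ and $E$ are free abelian of the same finite rank. Put

$$\lambda=\sum_{i=0}^n(-1)^i[\Lambda^iV]\in J.$$

Let $A=\bigoplus_{g\in\Gamma}Sg$ be the skew group ring, with $gs=g(s)g$. It is a finite $R$-algebra, and an $A$-module is an $S$-module with a semilinear action of $\Gamma$.

By averaging over $\Gamma$, an $A$-module is projective if and only if it is free over $S$. Hence $A$ is regular. If $P$ is projective, an equivariant $k$-linear splitting of $P\to P/\mathfrak nP$ gives $P\cong S\otimes_k(P/\mathfrak nP)$ by Nakayama's lemma. Hence $K_0(A)=\mathrm{Rep}$.

Tensoring over $k$ with representations, with the diagonal action of $\Gamma$, makes each $K_j(A)$ a $\mathrm{Rep}$-module. For projective $P$ there is the exact Koszul complex of $A$-modules, natural in $P$:

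$$0\to\Lambda^nV\otimes_kP\to\cdots\to V\otimes_kP\to P\to P/\mathfrak nP\to0. \tag{2}$$

Put $e=\frac1N\sum_g g$ and $I=AeA$. Then $e$ is an idempotent, $eAe=Re\cong R$, and $eM=M^\Gamma$ for every $A$-module $M$.

**Lemma 1.** *$\mathfrak n^{N-1}\subset I$.*

*Proof.* This is Dedekind's argument for the independence of characters. If $a=\sum_h s_hh\in I$, $v\in V$ and $g\in\Gamma$, then $I$ contains

$$av-g(v)a=\sum_h s_h\,\big(h(v)-g(v)\big)\,h .$$

Start with $a=\sum_hh$, and apply this operation once for each $g\neq1$, with an arbitrary $v=v_g$. Only the term $h=1$ survives, so $\prod_{g\ne1}(v_g-g(v_g))\in I$. Since each $1-g$ is invertible on $V$, the ideal $I$ contains every product of $N-1$ linear forms. ∎

So $A/I$ is finite-dimensional. Its ideal generated by $\mathfrak n$ is nilpotent, and the quotient by that ideal is the semisimple algebra $k\Gamma/ke$. The simple $A/I$-modules are therefore the nontrivial irreducible representations of $\Gamma$, and $G_0(A/I)=E$.

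The functor $M\mapsto eM$ from $A$-modules to $R$-modules is exact, and its kernel consists of the $A/I$-modules. It has the left adjoint $Ae\otimes_R-$, and the unit of the adjunction is an isomorphism. It therefore identifies $\operatorname{mod}R$ with the Serre quotient $\operatorname{mod}A/\operatorname{mod}(A/I)$.

Write $q:K_j(A)=G_j(A)\to G_j(R)$ for the induced map. Localization gives an exact sequence

$$K_1(A)\xrightarrow{\ q\ }G_1(R)\longrightarrow E\xrightarrow{\ \lambda\ }\mathrm{Rep}\xrightarrow{\ q\ }G_0(R)\longrightarrow0. \tag{3}$$

The third map is multiplication by $\lambda$, by (2) applied to $P=S\otimes_kW$ for a representation $W$.

**Lemma 2.** *For $j\ge 0$, the map $G_j(k)\to G_j(R)$ given by restriction of scalars along $R\to k$ is zero. Moreover $q(\lambda K_j(A))=0$.*

*Proof.* Let $C=S/(t_2,\dots,t_n)$, a finite $R$-module. The first claim follows from additivity, applied to the sequence

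$$0\to C\otimes_kW\xrightarrow{\ t_1\ }C\otimes_kW\to W\to0$$

of exact functors of the vector space $W$. By additivity and (2), the map $y\mapsto q(\lambda y)$ is induced by the functor $P\mapsto(P/\mathfrak nP)^\Gamma$. So it factors through $G_j(k)\to G_j(R)$. ∎

## 4. The group $G_0$

**Lemma 3.** *$N^{n-1}J\subset\lambda E\subset J$. Consequently multiplication by $\lambda$ is injective on $E$.*

*Proof.* Identify virtual representations with their complex characters. In characteristic $p$ use Brauer characters, which are the ordinary characters because $p\nmid N$.

Let $g$ have order $d>1$. Its eigenvalues $\zeta_1,\dots,\zeta_n$ on $V$ are *primitive* $d$-th roots of unity, because no power $g^r\ne1$ has eigenvalue $1$. Each $\zeta_i$ is thus a power of each of the others. So the numbers $1-\zeta_i$ all generate the same ideal of $\mathbb Z[\zeta_1]$. Putting $\pi_g=1-\zeta_1$, we get

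$$\lambda(g)=\prod_i(1-\zeta_i)=\text{unit}\cdot\pi_g^{\,n}.$$

Also $\pi_g$ divides $\prod_{r=1}^{d-1}(1-\zeta_1^r)=d$, and hence divides $N$.

Given $\alpha\in J$, define a class function $\beta$ by

$$\beta(g)=\frac{\alpha(g)}{\lambda(g)}\quad(g\neq1),\qquad \beta(1)=-\sum_{g\ne1}\beta(g).$$

Then $\lambda\beta=\alpha$, since both sides vanish at $1$. For an irreducible character $\chi$,

$$N\langle\beta,\chi\rangle=\sum_{g\neq1}\frac{\alpha(g)\,\big(\chi(g^{-1})-\chi(1)\big)}{\lambda(g)}. \tag{4}$$

This is zero when $\chi$ is trivial. It is always rational, since a Galois automorphism $\zeta\mapsto\zeta^r$ of the $N$-th cyclotomic field permutes the terms by $g\mapsto g^r$.

Each of the two factors in the numerator is an integer combination of powers of $\zeta_1$ whose coefficients sum to zero. So each is divisible by $\pi_g$. Hence $N^{n-2}$ times each term of (4) is an algebraic integer, and $N^{n-1}\langle\beta,\chi\rangle\in\mathbb Z$. Thus $N^{n-1}\beta\in E$ and $N^{n-1}\alpha\in\lambda E$.

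We have $\lambda E\subset J$ because $\lambda\in J$. So $\lambda:E\to J$ is a map with finite cokernel between free abelian groups of the same rank, and it is injective. ∎

*Proof of Theorem B(a).* We have $\mathrm{Rep}=\mathbb Z\cdot1\oplus J$ and $q(1)=[R]$. So (3) gives

$$G_0(R)/\mathbb Z[R]\cong J/\lambda E .$$

By Lemma 3, this group is finite and killed by $N^{n-1}$.

Now let $n=2$. For any noetherian normal domain, the quotient of $G_0$ by the classes of free modules and of modules supported in codimension at least $2$ is the divisor class group [Bo, Ch. VII, §4, no. 7]. By Lemma 2, modules of finite length have class zero in $G_0(R)$. Hence

$$G_0(R)/\mathbb Z[R]\cong\operatorname{Cl}(R)=\operatorname{Pic}(U_R),$$

where $U_R$ is the punctured spectrum of $R$, a regular scheme.

The group $\Gamma$ acts freely on the punctured spectrum $U_S$ of $S$, with quotient $U_R$. So line bundles on $U_R$ are the same as equivariant line bundles on $U_S$. Since $S$ is factorial of dimension $2$, every line bundle on $U_S$ is trivial and $\mathcal O(U_S)=S$. Equivariant line bundles on $U_S$ are therefore the same as $A$-modules that are free of rank one over $S$. By §3, each of these is $S\otimes_k\chi$ for a unique $\chi\in\operatorname{Hom}(\Gamma,k^\times)$. These identifications respect tensor products. ∎

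## 5. The group $G_1$

*Proof of Theorem B(b).* By (3) and Lemma 3, the map $q:K_1(A)\to G_1(R)$ is surjective.

**Step 1: splitting off $R^\times$.** Forgetting the action of $\Gamma$ gives a map $K_1(A)\to K_1(S)=S^\times$. Let $D$ be its kernel. Its image lies in $R^\times$, because an equivariant automorphism has invariant determinant. The functor $S\otimes_R-$ gives a section $R^\times=K_1(R)\to K_1(A)$. So

$$K_1(A)=K_1(R)\oplus D.$$

Since $S^\Gamma=R$, the restriction of $q$ to the first summand is the canonical map $K_1(R)\to G_1(R)$. It remains to show that $q(D)=0$.

**Step 2: $q(N^nD)=0$.** Let $\rho=[k\Gamma]$ be the regular representation. For projective $P$ there is a natural isomorphism

$$A\otimes_SP\cong k\Gamma\otimes_kP,\qquad g\otimes p\mapsto g\otimes gp .$$

So multiplication by $\rho$ on $K_1(A)$ factors through the forgetful map to $K_1(S)$, and $\rho D=0$. Since $N-\rho\in J$, Lemma 3 gives

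$$N^nD=N^{n-1}(N-\rho)D\subset\lambda K_1(A).$$

By Lemma 2, $q$ kills this subgroup.

**Step 3: $D=ND$.** An element of $K_1(A)$ is represented by a matrix $u\in\mathrm{GL}_r(A)$. The subring $R[u,u^{-1}]\subset M_r(A)$ is commutative and finite over $R$. It is therefore a finite product of complete local rings with residue field $k$. As $k$ is algebraically closed and $N\in k^\times$, Hensel's lemma gives an $N$-th root of $u$ in this ring. So $K_1(A)$ is $N$-divisible, and so is its direct summand $D$.

Hence $q(D)=q(N^nD)=0$. ∎

## 6. Negative K-groups

The next lemma is a variant of the familiar fact that $1-uv$ is invertible exactly when $1-vu$ is.

**Lemma 4.** *Let $e$ be an idempotent in a ring $B$, and suppose that the ring homomorphism $B\to B/BeB$ has a section. Then $Be\otimes_{eBe}-$ induces injections $K_{-j}(eBe)\to K_{-j}(B)$ for all $j\geq0$.*

*Proof.* The map in question is the first component of the map induced by the ring homomorphism $eBe\times\mathbb Z\to B$, $(b,r)\mapsto b+r(1-e)$. So it is compatible with the natural embeddings of $K_{-j}$ into $K_0$ of Laurent polynomial rings given by (B). The hypothesis passes to Laurent polynomial rings. We may therefore assume $j=0$.

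The functor identifies projective $eBe$-modules with the full subcategory $\mathcal P$ of $B$-modules that are direct summands of some $(Be)^s$. Let $P,Q\in\mathcal P$ have the same class in $K_0(B)$. Choose a free module $F=B^r$ and an isomorphism

$$\varphi=\begin{pmatrix}a&b\\c&d\end{pmatrix}:P\oplus F\to Q\oplus F .$$

Modulo $BeB$, the modules $P$ and $Q$ vanish, so $d$ becomes invertible. Use the section to lift the inverse of this reduction to an automorphism of $F$. After composing $\varphi$ with it, we may assume $d\equiv1$ modulo $BeB$.

Each matrix entry of $1-d$ is now a finite sum of elements $xey$, and right multiplication by $xey$ factors as $B\to Be\to B$. Hence $1-d=uv$ for some maps $v:F\to T$ and $u:T\to F$, where $T=(Be)^s$. Consider

$$\Phi=\begin{pmatrix}a&0&b\\0&1&v\\c&u&1\end{pmatrix}:P\oplus T\oplus F\to Q\oplus T\oplus F .$$

Clearing the middle row and column with the middle entry $1$ turns $\Phi$ into $\varphi\oplus1_T$. So $\Phi$ is invertible. Clearing the last row and column with the last entry $1$ instead turns $\Phi$ into $\psi\oplus1_F$, where

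$$\psi=\begin{pmatrix}a-bc&-bu\\-vc&1-vu\end{pmatrix}:P\oplus T\to Q\oplus T.$$

So $\psi$ is an isomorphism. As $T\in\mathcal P$, we get $[P]=[Q]$ in $K_0(\mathcal P)=K_0(eBe)$. ∎

*Proof of Theorem B(c).* Consider the subring $B=k+I$ of $A$. Since $\Gamma\ne1$, we have $I\ne A$. So $B/I=k$, and $B\to B/I$ has a section. Since $Ae$ and $eA$ lie in $I$, we have $BeB=I$ and $eBe=eAe\cong R$. By Lemma 4, it suffices to prove that $K_{-j}(B)=0$ for $j\ge1$.

The rings $A$ and $k$ are regular, so their negative K-groups vanish. The Mayer–Vietoris sequence is therefore

$$K_{1-j}(A)\oplus K_{1-j}(k)\to K_{1-j}(A/I)\to K_{-j}(B)\to0 .$$

By Lemma 1 and (B), we have $K_{1-j}(A/I)=K_{1-j}(k\Gamma/ke)$. For $j\geq2$ this group is zero, because $k\Gamma/ke$ is semisimple. For $j=1$, the map $K_0(A)\to K_0(k\Gamma/ke)$ is the projection $\mathrm{Rep}\to E$ that discards the trivial representation, and this is onto. In both cases $K_{-j}(B)=0$. ∎

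This completes the proofs of Theorems A and B.

## 7. A sharper exponent

**Proposition 5.** *In Theorem A, suppose $n\geq2$. Then $\mathbb K_0^{sg}(X)$ is killed by*

$$L\prod_{p\mid L}p^{\lfloor(n-2)/(p-1)\rfloor},$$

*where $p$ runs over primes. Hence so are the cokernel of $K_0(X)\to G_0(X)$ and the group $K_{-1}(X)$.*

*Proof.* By §§2 and 4, it suffices to prove the corresponding bound for $J/\lambda E$, with $N$ in place of $L$. Return to the proof of Lemma 3. Extend the $p$-adic valuation $v_p$ to the $N$-th cyclotomic field, with $v_p(p)=1$.

The product of $1-\zeta$ over all primitive $d$-th roots of unity $\zeta$ is $\ell$ if $d$ is a power of a prime $\ell$, and is $1$ otherwise. All its factors are unit multiples of $\pi_g$. So $v_p(\pi_g)\le1/(p-1)$, and $v_p(\pi_g)=0$ if $p\nmid N$.

The rational number (4) therefore has valuation at least $-(n-2)/(p-1)$ at each $p\mid N$, and it is integral at all other primes. Its valuations are integers, so multiplying it by $\prod_{p\mid N}p^{\lfloor(n-2)/(p-1)\rfloor}$ gives an integer. Conclude as in Lemma 3. ∎

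The bound is attained for every $n\ge2$ when $\Gamma$ has prime order $p$. Indeed, $\lambda E=\lambda\,\mathrm{Rep}$, because $\mathrm{Rep}=E\oplus\mathbb Z\rho$ and $\lambda\rho=0$. Evaluating characters at a generator of $\Gamma$ then identifies $J/\lambda E$ with $(1-\zeta)\mathbb Z[\zeta]/(1-\zeta)^n\mathbb Z[\zeta]$, where $\zeta$ is a primitive $p$-th root of unity. This group, familiar from the topological K-theory of lens spaces, has exponent

$$p^{\lceil(n-1)/(p-1)\rceil}=p^{1+\lfloor(n-2)/(p-1)\rfloor}.$$
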